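\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bdry}{\partial}
\newcommand{\s}{\vskip.1in}
\newcommand{\n}{\noindent}
\newcommand{\be}{\begin{enumerate}}
\newcommand{\ee}{\end{enumerate}}

\begin{document}
\title[The Gabai-Eliashberg-Thurston theorem]{The Gabai-Eliashberg-Thurston
theorem by linear interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof that a closed, oriented, irreducible 3-manifold with
positive first Betti number has a universally tight contact structure. Two
contact forms of opposite signs, and a closed 2-form dominating both, are
written down directly from a sutured manifold hierarchy. Every gluing is a
linear interpolation. No foliations, convex surfaces or Reeb dynamics are used.
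\end{abstract}
\maketitle

Our purpose is to give a short proof of a well-known theorem.

\begin{thm}[Gabai-Eliashberg-Thurston] \label{main}
Every closed, connected, oriented, irreducible 3-manifold $M$ with
$H_2(M;\Z)\neq 0$ admits a universally tight positive contact structure.
\end{thm}

We know of three earlier proofs, all of which begin with a sutured manifold
hierarchy. In the original one, Gabai \cite{Ga1} turns the hierarchy into a taut
foliation, and Eliashberg and Thurston \cite{ET} perturb the foliation to contact
structures, which are tight because they bound a symplectic manifold. Honda,
Kazez and Mati\'c \cite{HKM} stay in dimension three. They use Colin's gluing
theorem, a classification of tight structures on thickened surfaces \cite{HKM3},
and an analysis of bypasses in finite covers, and they treat toroidal manifolds
separately \cite{HKM2}. Colin and Honda \cite{CH1,CH2} obtain the stronger
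conclusion that some Reeb field has no contractible orbit. They normalize the
contact form along the cutting surface before each gluing, control the orbits in
the last gluing by means of laminar branched surfaces and essential laminations,
and then apply Hofer's theorem.

The proof given here keeps the first and last steps of the original argument,
the hierarchy and the filling criterion. Everything in between, that is, both the
construction of the foliation and the perturbation theorem, is replaced by the
two formulas (\ref{open}) and (\ref{closed}) below. The same argument covers all
genera and all manifolds, toroidal or not. Unlike \cite{HKM}, it uses a
four-dimensional criterion for tightness, and unlike \cite{CH2}, it says nothing
about Reeb orbits.

We quote the following two theorems. The first is purely topological.

\begin{thm}[Gabai] \label{gabai}
Let $M$ be as in Theorem~\ref{main}.
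\be
\item There is a closed, connected, oriented, nonseparating surface
$\Sigma\subset M$ such that $M_1=M\setminus\Sigma$ is a taut sutured manifold
(with no sutures).
\item Every nonzero class in $H_2(M_1,\bdry M_1)$ is represented by a surface $S$
along which the decomposition is taut, and which meets each component of
$\bdry M_1$ in a possibly empty family of parallel, coherently oriented,
nonseparating curves. The closed components of $S$ may be discarded without
losing tautness.
\item Let $N$ be a connected taut sutured manifold with nonempty boundary, no
toral sutures, and a suture on every boundary component. Then $N$ can be reduced
to a union of balls, each with one suture, by finitely many decompositions along
surfaces all of whose boundary components cross a suture.
\ee
\end{thm}

Part (1) is \cite[Theorem 3.13]{Ga1}. Part (2) is \cite[Lemma 0.7]{Ga2}, together
with \cite[Lemma 3.5]{Ga1} for the last sentence. Part (3) is Gabai's hierarchy
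theorem, combined with the finger moves of \cite[Section 1]{HKM2}. It is stated in
this form in \cite[Th\'eor\`eme 2.1]{CH1} when $H_2(N,\bdry N)\neq0$; otherwise
$N$ is already a ball with one suture.

\begin{thm}[Gromov, Eliashberg \cite{Gr,El}; see {\cite[Section 3.2]{ET}}]
\label{filling}
Let $(W,\Omega)$ be a compact symplectic 4-manifold, and let $\alpha$ be a 1-form
on its possibly disconnected boundary. If $\alpha\wedge d\alpha>0$ and
$\alpha\wedge\Omega>0$ for the boundary orientation, then $\ker\alpha$ is tight.
\end{thm}

We also use two standard facts. Fundamental groups of Haken manifolds are
residually finite \cite{He}. Any two nonseparating simple closed curves on a
closed oriented surface are joined, up to isotopy, by a chain of simple closed
curves in which consecutive curves meet once, transversely
\cite[Section 4.1]{FM}. (On the torus this is the Euclidean algorithm.)

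Several ideas below are borrowed. The closest earlier work is \cite{CH1}, from
which we take the plan of climbing the hierarchy with a contact form whose
differential is positive on $R_\pm$. Adding a large multiple of $dt$ to an
interpolation is the device of Thurston and Winkelnkemper \cite{TW}. Pairs of
contact structures dominated by a closed 2-form come from \cite{Mi,ET}, and are
studied for their own sake in \cite{CF,Ma}. Chains of curves are used to cross
$\Sigma\times I$ in \cite{HKM3,CH2}, and our rotation of closed 1-forms imitates
the standard contact structures on $T^3$ \cite{Gi}. We have not found two points
in the literature. One is the function $h$ in (\ref{open}), which makes it
unnecessary to match the forms on the two sides of a cut. The other is the
treatment of the closed cut by (\ref{closed}).

Section~\ref{section:pairs} defines adapted pairs of contact forms and glues them
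along surfaces with boundary. Section~\ref{section:gluing} carries out the gluing
along the closed surface $\Sigma$. Theorem~\ref{main} is deduced in
Section~\ref{section:get}.

\s\n
Our conventions are as follows.
\be
\item A formula with double signs stands for two statements, one with all upper
signs and one with all lower signs.

\item A {\em signed manifold} is a compact oriented 3-manifold $N$ with corners
whose faces are labeled positive or negative. Positive faces have the boundary
orientation and negative faces have the opposite one. A 2-form is {\em positive
on $\bdry N$} if it pulls back to a positive area form on each closed face.

\item A sutured manifold is regarded as a signed manifold in which faces of the
same sign do not meet. The edges are the sutures, and $R_+$ and $R_-$ are the
unions of the positive and of the negative faces.

\item Cutting surfaces $S\subset N$ are oriented, properly embedded, and transverse
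to the faces and sutures. We write $N\setminus S$ for $N-S\times(0,1)$, with
$S\times\{0\}$ labeled positive and $S\times\{1\}$ negative. Rounding the edges
between faces of equal sign yields Gabai's decomposition of $N$ along $S$.

\item A product $F\times[a,b]$ is oriented by $dt\wedge(\mbox{area form of }F)$.
For a $t$-dependent form on $F$, a dot denotes the derivative in $t$, and $d$ the
exterior derivative along $F$.
\ee

\section{Adapted pairs} \label{section:pairs}

A {\em taut triple} $(\alpha_+,\alpha_-,\omega)$ consists of two 1-forms and a
closed 2-form satisfying
$$\pm\alpha_\pm\wedge d\alpha_\pm>0,\qquad \alpha_\pm\wedge\omega>0.$$
(The kernels of $\alpha_\pm$ then form a taut contact pair in the sense of
\cite{Ma}.) A pair $(\alpha_+,\alpha_-)$ on a signed manifold $N$ is {\em adapted}
if $(\alpha_+,\alpha_-,d\alpha_+-d\alpha_-)$ is a taut triple and
$\pm d\alpha_\pm$ is positive on $\bdry N$. For example, the ball with one suture
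has an adapted pair:
\begin{equation} \label{ball}
\alpha_\pm=dz\pm x\,dy\qquad\mbox{on}\qquad \{|z|\leq 1-x^2-y^2\},
\end{equation}
where the top face is positive and the bottom face is negative.

All our computations take place on a product $F\times[a,b]$. Write
$\alpha=u\,dt+\beta$ and $\omega=\sigma+dt\wedge\mu$, where $u,\beta,\sigma,\mu$
are $t$-dependent forms on $F$. Then $\omega$ is closed if and only if
$\dot\sigma=d\mu$, and
\begin{equation} \label{volume}
\begin{aligned}
\alpha\wedge d\alpha&=dt\wedge\big(u\,d\beta+(\dot\beta-du)\wedge\beta\big),\\
\alpha\wedge\omega&=dt\wedge(u\,\sigma+\mu\wedge\beta).
\end{aligned}
\end{equation}
If $v$ is positively tangent to $\bdry F$, then $(v,\bdry_t)$ gives the boundary
orientation of $\bdry F\times[a,b]$, and
\begin{equation} \label{side}
d\alpha(v,\bdry_t)=(du-\dot\beta)(v).
\end{equation}

The first two propositions allow us to ignore questions of smoothness.

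\begin{prop} \label{smoothing}
Let $F=F\times\{0\}$ be a cutting surface in $N$ with collar $F\times[-1,1]$.
Suppose $(\alpha_+,\alpha_-,\omega)$ is a taut triple which is smooth up to $F$
from either side, and that the two pullbacks to $F$ of each form agree. Then a
change in an arbitrarily thin neighborhood of $F$ makes it a smooth taut triple.
Each of the following properties is retained if it holds on both sides: the
equality $\omega=d\alpha_+-d\alpha_-$, the positivity of $\pm d\alpha_\pm$ on
$\bdry N$, and the positivity of $\pm d\alpha_\pm$ on the slices $F\times\{t\}$.
\end{prop}

\begin{proof}
Let $\phi_r$ be the flow of $\chi(t)\bdry_t$, where $\chi$ is a cutoff function
with small support, equal to $1$ near $0$. Let $\rho_\varepsilon\geq0$ be a bump
function of integral $1$ supported in $[-\varepsilon,\varepsilon]$. Replace each
form $\eta$ by $\int\rho_\varepsilon(r)\,\phi_r^*\eta\,dr$. Near $F$ this is
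convolution in $t$, so the result is smooth. The operation is linear, and it
commutes with $d$ because the pullbacks to $F$ agree.

It remains to check the inequalities as $\varepsilon\to0$. Where
$|t|\geq\varepsilon$, the forms change by $o(1)$ in $C^1$. Where
$|t|\leq\varepsilon$, the new $(\beta,d\beta,\sigma)$ is within $o(1)$ of the
value of the old one on $F$, and the new $(u,du,\dot\beta,\mu)$ is within $o(1)$
of a convex combination of the two one-sided limits of the old one. For fixed
$(\beta,d\beta,\sigma)$, the expressions (\ref{volume}) and (\ref{side}) are linear
in $(u,du,\dot\beta,\mu)$. Hence all the inequalities persist.
\end{proof}

\begin{prop} \label{rounding}
A signed manifold $N$ has an adapted pair if the sutured manifold obtained by
rounding its edges between faces of equal sign has one.
\end{prop}

\begin{proof}
The point is that an edge can be made as obtuse as we like. We treat the edges
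between positive faces; the negative ones are handled in the same way. Enlarge $N$
slightly across the positive faces, and choose a vector field near them which
points out of each positive face and is tangent to the negative faces. Its flow
gives coordinates $(x,z)\in F\times(-1,1)$ in which the rounded manifold is
$\{z\leq0\}$ and $N$ is $\{z\leq k(x)\}$, with $k$ piecewise smooth and
$|k|<\frac12$. Rescaling $z$ identifies $N$ with $\{z\leq\delta k(x)\}$ for any
$\delta\in(0,1]$. As $\delta\to0$, the positive faces of this copy of $N$ converge
in $C^1$ to $\{z=0\}$. Since adaptedness is an open condition, any smooth extension
of an adapted pair on $\{z\leq0\}$ is adapted on this copy for small $\delta$.
\end{proof}

\begin{prop} \label{gluing-open}
Let $S$ be a cutting surface in a sutured manifold $N$, and suppose that
$N\setminus S$ has an adapted pair.
\be
\item There are a collar $S\times[-1,2]$ and a taut triple
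$(\alpha_+,\alpha_-,d\alpha_+-d\alpha_-)$ on $N$ such that $\pm d\alpha_\pm$ is
positive on every slice $S\times\{t\}$, and on $\bdry N$ outside
$\bdry S\times(-1,2)$.
\item If every component of $\bdry S$ crosses a suture, then $N$ has an adapted
pair.
\ee
\end{prop}

\begin{proof}
Let $\beta_0^\pm$ and $\beta_1^\pm$ be the pullbacks of the given pair to the faces
$S\times\{0\}$ and $S\times\{1\}$. Then $\pm d\beta_i^\pm>0$. Extend
$S\times[0,1]$ to a collar $S\times[-1,2]$, so slightly that $\pm d\alpha_\pm$ is
positive on the added slices. Given a function $h$ on $S$ and a constant $L$,
extend the pair over $S\times[0,1]$ by
\begin{equation} \label{open}
\alpha_\pm=(L\pm h)\,dt+\beta^\pm_t,\qquad
\beta_t^\pm=(1-t)\beta_0^\pm+t\beta_1^\pm.
\end{equation}
We have $\pm d\beta_t^\pm>0$. The form $\omega=d\alpha_+-d\alpha_-$ does not depend
on $L$, and it pulls back to $\sigma_t=d\beta_t^+-d\beta_t^->0$ on the slices. For
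fixed $h$, (\ref{volume}) gives
$$\pm\alpha_\pm\wedge d\alpha_\pm=dt\wedge\big(\pm L\,d\beta_t^\pm+O(1)\big),\qquad
\alpha_\pm\wedge\omega=dt\wedge\big(L\sigma_t+O(1)\big).$$
These are positive for large $L$. Taking $h=0$ and applying
Proposition~\ref{smoothing} at $t=0$ and $t=1$ proves (1).

For (2) we also need $\pm d\alpha_\pm$ to be positive on $\bdry S\times[0,1]$. By
(\ref{side}), this means that
$$dh(v)\mp(\beta_1^\pm-\beta_0^\pm)(v)$$
is positive along $\bdry S\cap R_+$ and negative along $\bdry S\cap R_-$. The
corners of $S$ divide each component of $\bdry S$ into arcs which lie alternately
in $R_+$ and $R_-$. Let $h_0$ rise from $0$ to $1$ along each arc in $R_+$ and fall
from $1$ to $0$ along each arc in $R_-$, with nonzero derivative on each closed
arc. Since the arcs meet at corners of $S$, the function $h_0$ extends smoothly
over $S$. Take $h$ to be a large multiple of $h_0$, then take $L$ large, and smooth
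as before.
\end{proof}

\section{Gluing along a closed surface} \label{section:gluing}

An exact 2-form cannot be positive on a closed surface, so the last gluing needs
another source of twisting. It is supplied by rotating closed 1-forms.

\begin{prop} \label{rotation}
Let $c_0,\dots,c_m$ be simple closed curves through a point $p$ of a closed
oriented surface $\Sigma$, such that consecutive curves meet only at $p$, and
transversely. Let $\nu$ and $\nu'$ be closed 1-forms whose pullbacks to $c_0$ and
$c_m$, respectively, have no zeros. For either sign there is a piecewise linear
path $\theta_t$ of closed 1-forms from $\nu$ to $\nu'$ such that, on each linear
piece, $\pm\dot\theta_t\wedge\theta_t$ is nonnegative on $\Sigma$ and positive at
$p$.
\end{prop}

\begin{proof}
On the segment $\theta_t=(1-t)\eta+t\eta'$ we have
\begin{equation} \label{segment}
\dot\theta_t\wedge\theta_t=\eta'\wedge\eta.
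\end{equation}
Let $\delta_j=\rho(y_j)\,dy_j$, where $y_j$ is a transverse coordinate vanishing on
$c_j$ and $\rho\geq0$ is a narrow bump function with $\rho(0)>0$. In the sequence
$\nu,\delta_0,\dots,\delta_m,\nu'$, the wedge product of two consecutive terms does
not change sign and is nonzero at $p$. Working from left to right, negate terms as
needed to give all the products (\ref{segment}) the required sign. The sequence now
ends in $\eta,\eta'$, where $\eta'$ is $\nu'$ or $-\nu'$. In the second case,
append $-\eta,-\eta'$; both new products are equal to $\eta'\wedge\eta$. Join
consecutive terms by segments.
\end{proof}

\begin{thm} \label{gluing-closed}
Let $\Sigma$ be a closed, connected, oriented, nonseparating surface in a closed,
connected, oriented 3-manifold $M$, and let $M_1=M\setminus\Sigma$. Let
$S\subset M_1$ be a cutting surface which meets each component of $\bdry M_1$ in a
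nonempty family of parallel, coherently oriented, nonseparating curves. If
$M_1\setminus S$ has an adapted pair, then $M$ has a taut triple.
\end{thm}

\begin{proof}
Write $M=M_1\cup(\Sigma\times[0,3])$ and $\Sigma_i=\Sigma\times\{i\}$, so that
$\Sigma_0$ is the positive face of $M_1$ and $\Sigma_3$ is the negative face. We
construct a triple depending on a parameter $s$. All other choices are independent
of $s$, which will be taken large at the end.

\s\n
{\it Step 1: the triple on $M_1$.} Let $\alpha'_\pm$ be the forms on $M_1$ given by
Proposition~\ref{gluing-open}(1), and denote the coordinate on the collar
$S\times[-1,2]$ by $\tau$. Define a closed 1-form on $M_1$ by
$\theta=f(\tau)\,d\tau$, where $f$ is smooth, positive on $(-1,2)$ and zero
elsewhere. Since $M_1$ is connected, it has a closed 2-form $\zeta$ with integral
$1$ over each of $\Sigma_0$ and $\Sigma_3$, dual to an arc joining them. Put
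$$\omega'=d\alpha'_+-d\alpha'_-+\varepsilon\zeta.$$
By compactness we can fix $\varepsilon>0$ so that $\alpha'_\pm\wedge\omega'>0$, and
so that $\omega'$ is positive on the slices $S\times\{\tau\}$ and on the part of
$\bdry M_1$ where $\theta=0$. Then $\theta\wedge\omega'\geq0$ and
$\pm\theta\wedge d\alpha'_\pm\geq0$. Therefore
\begin{equation} \label{inside}
(\alpha'_++s^2\theta,\ \alpha'_-+s^2\theta,\ \omega')
\end{equation}
is a taut triple on $M_1$ for every $s$.

For $i=0,3$, let $\theta_i$, $b_i^\pm$ and $\sigma_i$ be the pullbacks of $\theta$,
$\alpha'_\pm$ and $\omega'$ to $\Sigma_i$. Then $\int_\Sigma\sigma_i=\varepsilon$,
and
\begin{equation} \label{ends}
\pm db_i^\pm>0\quad\mbox{and}\quad\sigma_i>0\qquad\mbox{wherever }\theta_i=0.
\end{equation}
The set $\{\theta_i\neq0\}$ is a union of annuli, whose oriented cores all
represent the same nonzero homology class. Hence there is a closed 1-form $\nu_i$
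on $\Sigma$ which equals the angular form on each annulus. By coherence of the
orientations, we can choose its sign so that
$$\nu_i\wedge\theta_i>0\qquad\mbox{wherever }\theta_i\neq0.$$

\s\n
{\it Step 2: the interpolation.} Let $c_0$ be the core of one of the annuli in
$\Sigma_0$, and pick $p\in c_0$. Choose a chain $c_0,\dots,c_m$ in which consecutive
curves meet once, transversely, and $c_m$ is isotopic to the core of one of the
annuli in $\Sigma_3$. Sliding each curve in turn along its predecessor, we arrange
that these intersections all occur at $p$. An isotopy of the gluing map along
$\Sigma_3$ does not change $M$, so we may assume that $c_m$ is equal to that core.

For each sign, Proposition~\ref{rotation} provides a path $\theta^\pm_t$,
$t\in[1,2]$, from $\pm\nu_0$ to $\mp\nu_3$, with
$\pm\dot\theta^\pm_t\wedge\theta^\pm_t$ nonnegative and positive at $p$. These
products take only finitely many values as 2-forms. Let $D$ be an open disk about
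$p$ on which all of them, as well as $\nu_0\wedge\theta_0$ and
$\nu_3\wedge\theta_3$, are positive. Choose a 1-form $b$ on $\Sigma$ with $db>0$
outside $D$; any 2-form of total integral zero is exact, so this is possible. Choose
an area form $\sigma_*$ of total area $\varepsilon$. Define forms on $\Sigma$ for
$t\in[0,3]$ by the following table, in which an arrow denotes linear interpolation.
$$\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c}
 & t\in[0,1] & t\in[1,2] & t\in[2,3]\\ \hline
\theta_t^\pm & \theta_0\to\pm\nu_0 & \mbox{as above} & \mp\nu_3\to\theta_3\\
b_t^\pm & b_0^\pm\to\pm b & \pm b & \pm b\to b_3^\pm\\
\sigma_t & \sigma_0\to\sigma_* & \sigma_* & \sigma_*\to\sigma_3\\
\nu_t & \nu_0 & 0 & \nu_3
\end{array}$$
On each of the three intervals, $\dot\sigma_t$ is constant and has integral zero,
so we can write $\dot\sigma_t=d\mu_t$ with $\mu_t$ constant there. The forms
$\nu_t$ and $\mu_t$ may jump at $t=1$ and $t=2$.

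We claim that on each closed linear piece:
\be
\item[(a)] $\pm\dot\theta_t^\pm\wedge\theta_t^\pm\geq0$, and $\pm db_t^\pm>0$
wherever equality holds;
\item[(b)] $\nu_t\wedge\theta_t^\pm\geq0$, and $\sigma_t>0$ wherever equality holds.
\ee
On $[1,2]$ this follows from the choices of $b$ and $\sigma_*$. On $[0,1]$, the
product in (a) is $\nu_0\wedge\theta_0$, by (\ref{segment}). It vanishes only at
points which lie outside $D$ and have $\theta_0=0$. There $db>0$, and
$\pm db_0^\pm>0$ by (\ref{ends}), which proves (a). The product in (b) is
$(1-t)\,\nu_0\wedge\theta_0$. It vanishes only if $t=1$ or $\theta_0=0$, and in both
cases $\sigma_t>0$. On $[2,3]$ the two products are $\nu_3\wedge\theta_3$ and
$(t-2)\,\nu_3\wedge\theta_3$, and the same reasoning applies.

\s\n
{\it Step 3: the triple on $\Sigma\times[0,3]$.} Set
\begin{equation} \label{closed}
\alpha_\pm=s^3\,dt+s^2\theta_t^\pm+b_t^\pm,\qquad
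\omega=\sigma_t+dt\wedge(\mu_t+s^2\nu_t).
\end{equation}
The form $\omega$ is closed on each piece. Since $d\theta_t^\pm=0$,
(\ref{volume}) gives
\begin{align*}
\pm\alpha_\pm\wedge d\alpha_\pm
&=dt\wedge\big(\pm s^4\,\dot\theta_t^\pm\wedge\theta_t^\pm\pm s^3\,db_t^\pm
+O(s^2)\big),\\
\alpha_\pm\wedge\omega
&=dt\wedge\big(s^4\,\nu_t\wedge\theta_t^\pm+s^3\sigma_t+O(s^2)\big).
\end{align*}
By (a) and (b), on each compact piece these have the form $s^4A+s^3B+O(s^2)$, where
$A\geq0$ and $B>0$ wherever $A=0$. By compactness, $CA+B\geq\kappa$ for some
constants $C,\kappa>0$. Thus $s^4A+s^3B\geq\kappa s^3$ for $s\geq C$, and
(\ref{closed}) is a taut triple on each piece once $s$ is large.

The pullbacks of (\ref{closed}) to $\Sigma\times\{t\}$ are continuous in $t$, and at
$t=0$ and $t=3$ they agree with those of (\ref{inside}). Applying
Proposition~\ref{smoothing} along the finitely many slices between the pieces, we
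obtain a taut triple on $M$.
\end{proof}

\section{The Gabai-Eliashberg-Thurston Theorem} \label{section:get}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\Sigma$ and $M_1$ be as in Theorem~\ref{gabai}(1), and let $\Sigma_0$ and
$\Sigma_3$ be the components of $\bdry M_1$. The genus $g$ of $\Sigma$ is positive,
since $M$ is irreducible. By duality, the image of
$$\bdry\colon H_2(M_1,\bdry M_1;\Q)\to H_1(\Sigma_0;\Q)\oplus H_1(\Sigma_3;\Q)$$
is isotropic of dimension $2g$. It therefore lies in neither summand, and some
integral class has nonzero boundary in both. Applied to this class,
Theorem~\ref{gabai}(2) gives a surface $S$ without closed components, whose boundary
is as in Theorem~\ref{gluing-closed}, and along which $M_1$ decomposes into a taut
sutured manifold $M_2$.

Each region into which $\bdry S$ cuts $\bdry M_1$ adjoins both $S\times\{0\}$ and
$S\times\{1\}$, so one of its boundary circles is a suture of $M_2$. Each component
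of $S\times\{0,1\}$ adjoins such a region. Thus every component of $\bdry M_2$
contains a suture, and Theorem~\ref{gabai}(3) reduces $M_2$ to a union of balls with
one suture each. These have the adapted pair (\ref{ball}). Going back up the
hierarchy with Propositions~\ref{rounding} and \ref{gluing-open}(2), we obtain an
adapted pair on $M_2$, and hence on $M_1\setminus S$. By
Theorem~\ref{gluing-closed}, $M$ has a taut triple $(\alpha_+,\alpha_-,\omega)$.

We finish with the argument of Eliashberg and Thurston \cite{ET}. On
$W=[-1,1]\times M$, with first coordinate $r$, let
$\Omega=\omega+\delta\,d(r\alpha_+)$. Then
$$\Omega\wedge\Omega=2\delta\,dr\wedge\alpha_+\wedge(\omega+\delta r\,d\alpha_+),$$
so $\Omega$ is symplectic for small $\delta>0$. The boundary of $W$ is
$M\sqcup(-M)$. For small $\delta$, the forms $\alpha_+$ on $M$ and $-\alpha_-$ on
$-M$ satisfy the hypotheses of Theorem~\ref{filling}. Hence $\xi=\ker\alpha_+$ is
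tight. A taut triple pulls back to a taut triple, so $\xi$ is also tight in every
finite cover.

Suppose that the universal cover contains an overtwisted disk. Only finitely many
nontrivial deck transformations fail to move it off itself. Since $M$ is Haken,
$\pi_1(M)$ is residually finite and has a subgroup of finite index containing none
of them. The disk then embeds in the corresponding finite cover, which is
impossible. Therefore $\xi$ is universally tight.
\end{proof}

\end{document}
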